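\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PW}{PW_\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Sampling at the Critical Density]{Complete Interpolating Sets in Spectral Subspaces of Periodic Elliptic Operators in the Plane}
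\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the critical density for sampling and interpolation is attained in the spectral subspaces of a periodic second order elliptic operator on $\R^2$. Outside the discrete set of energies at which two bands touch, it is attained if and only if the bandwidth lies in a spectral gap with vanishing Chern number. In that case there is a periodic set that is both sampling and interpolating, so that Shannon's theorem holds without any oversampling. For real coefficients every gap qualifies. The existence part is proved for all planar shift-invariant spaces with exponentially decaying generators and unique continuation. The methods are Floquet theory, index theory in exponentially weighted spaces, simultaneous Diophantine approximation, and Cartan's estimate.
\end{abstract}

\maketitle

\section{Introduction}

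By Shannon's sampling theorem, restriction to $\Z$ maps the space of $L^2$-functions with spectrum in $[-\pi,\pi]$ isomorphically onto $\ell^2(\Z)$. The samples determine the function stably, and none of them is redundant. For a closed space $V\subseteq L^2(\R^d)$ of continuous functions, a set $S$ is called \emph{sampling} if $\sum_{s\in S}|f(s)|^2\asymp\|f\|_2^2$ on $V$, \emph{interpolating} if every sequence in $\ell^2(S)$ is the restriction of some $f\in V$, and \emph{complete interpolating} if it is both. For band-limited functions Landau \cite{La} found a critical value that bounds the lower Beurling density
\[
D^-(S)=\liminf_{r\to\infty}\inf_{x}\frac{\#(S\cap B_r(x))}{|B_r(x)|}
\]
of sampling sets from below, and the upper density $D^+(S)$ (with $\limsup\sup$) of interpolating sets from above.

The space in Shannon's theorem is a spectral subspace of $-d^2/dx^2$. For the Laplacian in higher dimensions the theorem has no analogue, as Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} have recently shown.

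\begin{thmA}
For $d\ge2$ and $\Omega>0$ the space $\chi_{[0,\Omega]}(-\Delta)L^2(\R^d)$ has no complete interpolating set.
\end{thmA}

Gr\"ochenig and Klotz \cite{GK} extended Landau's theorem to the spaces
\[
\PW=\chi_{[0,\Omega]}(H)L^2(\R^d),\qquad H=-\sum_{j,l=1}^d\partial_j a_{jl}(x)\partial_l ,
\]
under a hypothesis on the limit operators of $H$, and they raised the problem of optimal sampling sets. Bownik and van Velthoven \cite{BV1,BV2} then constructed sampling and interpolating sets with density arbitrarily close to the critical one. This leaves the question whether the critical density is attained. After Theorem A one might expect that for $d\ge2$ it never is. We show that this is false, and we decide the question for periodic operators in the plane.

From now on $d=2$, and the symbol $a$ is smooth, $\Z^2$-periodic, Hermitian and positive definite. Let $E_1(k)\le E_2(k)\le\dots$ be the band functions of $H$ on $\T^2=\R^2/2\pi\Z^2$. The theorem of \cite{GK} applies, and the critical density is the integrated density of states
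\[
\cN(\Omega)=(2\pi)^{-2}\int_{\T^2}\#\{j:E_j(k)\le\Omega\}\,dk .
\]
We say that $\Omega>0$ \emph{lies in a gap} if $\max E_n\le\Omega\le\min E_{n+1}$ for some $n$ with $\max E_n<\min E_{n+1}$. The first $n$ bands then have a Chern number $\Ch(\Omega)\in\Z$, see \eqref{chern}. We call $\Omega$ a \emph{touching point} if $\Omega=\max E_n=\min E_{n+1}$ for some $n$. Touching points form a discrete set. Every other $\Omega>0$ is interior to a band. Our main result is the following.

\begin{thmB}
If $\Omega>0$ is not a touching point, the following are equivalent.

(i) $\PW$ has a sampling set with $D^-(S)=\cN(\Omega)$, or an interpolating set with $D^+(S)=\cN(\Omega)$.

(ii) $\PW$ has a complete interpolating set.

(iii) $\PW$ has a periodic complete interpolating set.

(iv) $\Omega$ lies in a gap and $\Ch(\Omega)=0$.
\end{thmB}

For real symbols the Chern number vanishes, and the answer depends on the bands alone.

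\begin{corC}
Let $a$ be real. If $\Omega$ lies in a gap, there are a periodic set $S$ and a Riesz basis $\{L_s:s\in S\}$ of $\PW$ such that $|L_s(x)|\le Ce^{-c|x-s|}$ and
\[
f=\sum_{s\in S}f(s)L_s\qquad\text{for all }f\in\PW .
\]
If $\Omega$ is interior to a band, every sampling set has $D^-(S)>\cN(\Omega)$ and every interpolating set has $D^+(S)<\cN(\Omega)$.
\end{corC}

The main work is the implication (iv)$\Rightarrow$(iii). It follows from a theorem on shift-invariant spaces that does not involve a differential operator.

\begin{thmD}
Let $w=(w_1,\dots,w_n)$ be a row of continuous functions on $\R^2$ with $|w(x)|\le Ce^{-2\alpha|x|}$, $\alpha>0$. Assume that
\[
f_c=\sum_{m\in\Z^2}w(\cdot-m)\,c_m
\]
vanishes on no nonempty open set, whenever $c\ne0$ is a $\C^n$-valued sequence with $|c_m|=O(e^{\alpha|m|})$. Then there is a periodic set $S$ with $n$ points per unit area such that $c\mapsto f_c|_S$ is an isomorphism from $\ell^2(\Z^2,\C^n)$ onto $\ell^2(S)$.
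\end{thmD}

\textbf{Sampling without redundancy.} Complete interpolating sets in shift-invariant spaces are known for special generators, for instance for the Gaussian on the line \cite{BBG}. For general generators there are two difficulties. The selection arguments of \cite{BV1,BV2} need a positive excess or deficit of points. For a periodic set of critical density, the determinant of the sampling operator is a complex function on a two-dimensional torus, and its zeros typically survive every small displacement of the points that keeps the period. The sets of Theorem D have a much larger period than $w$.

\textbf{Wannier functions.} A gap has an exponentially localized Wannier basis exactly when its Chern number vanishes \cite{Pa,Ku}, and the obstruction persists for non-periodic bases \cite{MMP,LT}. The new information in Theorem B is that such a basis can be formed from reproducing kernels $k_s$, that is, from columns of the spectral projection. This is the premise of the numerical method of ``selected columns of the density matrix'' \cite{DLY}. We know of no earlier proof that a suitable selection exists for all real periodic operators in the plane.

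\textbf{Methods.} \emph{Exponential weights.} We call $y\in\R^2$ a good weight if some periodic set gives an invertible sampling operator in the norm weighted by $e^{y\cdot x}$. By gluing two sets along a line, we show that good weights form a convex set in each coordinate direction. The interface poses a sampling problem of one dimension less.

\emph{Alignment of zeros.} For a generic weight the determinant has finitely many zeros. Dirichlet's theorem folds them onto nearly the same transverse frequency; a similar use of simultaneous approximation occurs in \cite{KN}. We then move finitely many points per period over a long distance, which makes one Fourier coefficient of the determinant dominant. Cartan's estimate is used to avoid the zeros of this coefficient, in the spirit of \cite{GS}.

\emph{Stationary sets.} For the necessity of (iv) we adapt known ideas: the passage to a Riesz basis in the hull from \cite{EV}, and the boundary crossing argument of \cite{OC}. To apply the latter we show that a Fermi curve meets each nontrivial translate of itself in a finite set.

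The existence proof thus runs as follows:
\[
\Ch(\Omega)=0\ \Longrightarrow\ \text{localized generators}\ \Longrightarrow\ \text{good weights are dense}\ \Longrightarrow\ 0\text{ is good}.
\]
Section 2 collects the Floquet theory, and Section 3 states the existence theorem in the form in which it is proved. The proof occupies Sections 4 and 5. Section 6 treats the obstructions. Two standard estimates are placed in the appendix.

\section{Preliminaries}

\subsection{Floquet theory}
Let $H(k)$ be $H$ on $L^2([0,1]^2)$ with the boundary condition $u(x+m)=e^{ik\cdot m}u(x)$, $m\in\Z^2$. Then $H$ is the direct integral of the $H(k)$ over $\T^2$, see \cite{Ku}. It has no eigenvalues; this is well known \cite{Mo} and also follows from the proof of Lemma \ref{fermi}. The projection $P$ onto $\PW$ has the fibers $P(k)=\chi_{[0,\Omega]}(H(k))$.

If $\Omega$ lies in a gap, we may move it to the middle of the gap without changing $P$. Then $P(k)$ has constant rank $n=\cN(\Omega)$ and extends holomorphically to a neighborhood of $\T^2$. The bundle $\ran P(k)$ is trivial if and only if
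\begin{equation}\label{chern}
\Ch(\Omega)=\frac1{2\pi i}\int_{\T^2}\tr\big(P(k)[\partial_{k_1}P(k),\partial_{k_2}P(k)]\big)\,dk
\end{equation}
vanishes \cite{Pa}. For real $a$ we have $\overline{P(k)}=P(-k)$, so the integrand is odd and $\Ch(\Omega)=0$.

\subsection{Generators and unique continuation}

\begin{prop}\label{wannier}
If $\Omega$ lies in a gap and $\Ch(\Omega)=0$, there is $w$ as in Theorem D such that $c\mapsto f_c$ is an isomorphism from $\ell^2(\Z^2,\C^n)$ onto $\PW$.
\end{prop}

\begin{proof}
Approximate a continuous frame of the bundle by trigonometric polynomials in $k$ and apply $P(k)$. This gives a frame $\psi_1(k),\dots,\psi_n(k)$ that is holomorphic near $\T^2$. Extend $\psi_j(k)$ quasi-periodically to $\R^2$ and put $w_j=(2\pi)^{-2}\int_{\T^2}\psi_j(k)\,dk$. The translates of the $w_j$ form a Riesz basis of $\PW$. By analyticity and elliptic regularity, the $w_j$, their derivatives and the dual basis decay exponentially. Hence, for small $\alpha$, the map $c\mapsto f_c$ is injective on the space of sequences with $|c_m|=O(e^{\alpha|m|})$. Moreover $Hf_c=f_{h*c}$, where convolution with the matrix sequence $h$ is bounded on that space.

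We now add a variable, as in \cite{JL}. The series $u(x,t)=\sum_{j\ge0}t^{2j}H^jf_c(x)/(2j)!$ converges locally with all derivatives and solves $(\partial_t^2-H)u=0$. This equation is elliptic with real principal part. If $f_c=0$ on an open set $O\neq\emptyset$, then $u=0$ on $O\times\R$. By Aronszajn's unique continuation theorem \cite{Ar}, $u=0$ everywhere. So $f_c=0$ and $c=0$.
\end{proof}

\section{Statement of the Existence Theorem}

The proof is an induction on the dimension, and it needs a slightly more general setting. Let $d\in\{1,2\}$, let $Q$ be a set and $\cX=Q\times\Z^d$. A \emph{system} is a function $w:\cX\to\C^{1\times n}$ with $|w(q,m)|\le Ce^{-2\alpha|m|}$ that is \emph{nondegenerate}: the function
\[
f_c(q,m)=\sum_{m'}w(q,m-m')\,c_{m'}
\]
is not identically zero if $c\ne0$ and $|c_m|=O(e^{\alpha|m|})$. In Theorem D we have $Q=[0,1)^2$ and $\cX=\R^2$.

All sets $X\subseteq\cX$ below have a bounded number of elements over each $m\in\Z^d$. For a real function $\phi$ with Lipschitz constant less than $\alpha$, let
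\[
T_{X,\phi}:\ell^2(\Z^d,\C^n)\to\ell^2(X)
\]
be the operator with entries $e^{\phi(m)-\phi(m')}w(q,m-m')$. A \emph{weight} is a vector $y\in\R^d$ with $|y|<\alpha/4$. It is \emph{good} if $T_{X,\phi}$ is invertible for $\phi(m)=y\cdot m$ and some periodic $X$. Good weights form an open set. Replacing $w$ by $e^{y\cdot m}w$ and $\alpha$ by $3\alpha/4$ moves a given weight $y$ to $0$.

\begin{thm}\label{main}
The weight $0$ is good (a) for every system with $d=1$, and (b) for every system as in Theorem D.
\end{thm}

Part (b) is Theorem D. Indeed, the Floquet symbol of an invertible periodic operator is a square matrix, so $X$ has $n$ points per unit area. With Proposition \ref{wannier} we obtain (iv)$\Rightarrow$(iii) in Theorem B, and this set satisfies (i). The inverse of the symbol is holomorphic near the torus, which gives the decay of $L_s$ in Corollary C.

We start from a lattice. Nondegeneracy, applied to constant sequences, yields $q_1,\dots,q_n\in Q$ such that the matrix $A(k)$ with rows $\sum_m w(q_j,m)e^{-ik\cdot m}$ is invertible at $k=0$. Put
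\[
X_0=\{q_1,\dots,q_n\}\times\Z^d,\qquad \Delta(k)=\det A(k).
\]
For $\phi(m)=y\cdot m$ the symbol of $T_{X_0,\phi}$ is $A(k+iy)$. Thus $y$ is good if $\Delta$ has no zero with $\Im k=y$.

\section{Proof of the Convexity of Good Weights}

We call $m_1$ the \emph{layer} of $(q,m)$. Let $d=2$, let $X$ be invariant under $Me_2$, and let $\phi$ depend only on $m_1$. Then $T_{X,\phi}$ is the direct integral over $\theta\in\T$ of its restrictions $T_{X,\phi}(\theta)$ to sequences with $c_{m+Me_2}=e^{i\theta}c_m$. These operators act on $\ell^2(\Z,\C^{nM})$ and are holomorphic and $2\pi$-periodic in $\theta$. For $d=1$ the parameter $\theta$ is absent.

Let $X_\pm$ be periodic sets, and let $T_\pm(\theta)$ belong to $X_\pm$ and the linear functions $y_\pm m_1$. Put $\phi(m)=y_\pm m_1$ for $\pm m_1\ge0$. Let $X^R$ consist of the elements of $X_-$ with $m_1<-R$ and those of $X_+$ with $m_1\ge R$.

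\begin{lem}\label{junction}
Assume that $T_\pm(\theta)$ are invertible for $\theta$ in a compact set. For large $R$ and all these $\theta$, the operator $T_{X^R,\phi}(\theta)$ is surjective and has a finite-dimensional kernel.

If $X_\pm=X_0$, and $A_M(\zeta)$ is the symbol of the block Laurent operator $T_{X_0,0}(\theta)$, then the kernel has dimension $2nMR+j_--j_+$. Here $j_\pm$ is the derivative of $y\mapsto\frac1{2\pi}\int_\T\log|\det A_M(t+iy)|\,dt$ at $y_\pm$.
\end{lem}

\begin{proof}
Write $T=T_{X^R,\phi}(\theta)$ and split $g=g_-+g_+$ according to the sign of the layer. Up to an error $O(e^{-\alpha R})\|g_\pm\|$, the sequence $T^*g_\pm$ equals $T_\pm(\theta)^*g_\pm$ and is supported in $\pm m_1>0$. Hence $T^*$ is bounded below for large $R$.

Up to finitely many rows and a compact operator, $T$ is the direct sum of two block Toeplitz operators with invertible symbols. So it is Fredholm. In the special case, the Gohberg--Krein theorem \cite{BSi} gives the index $j_--j_+$ for $R=0$, because $-j_\pm$ is the winding number of $\det A_M(\cdot+iy_\pm)$. Each of the $2nMR$ deleted rows raises the index by one.
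\end{proof}

\begin{prop}\label{convex}
If two good weights differ in only one coordinate, then every weight between them is good.
\end{prop}

We prove this first for $d=1$, deduce Theorem \ref{main}(a), and use that in the case $d=2$.

\begin{proof}[Proof of Proposition \ref{convex} and Theorem \ref{main}(a)]
We may assume that the intermediate weight is $0$ and that the good weights are $y_\pm e_1$, with $y_-<0<y_+$. By openness we may take $y_+/y_-$ rational. Let $X_\pm$ be corresponding sets with a common period $M$, and choose $R$ by Lemma \ref{junction}.

\textbf{Step 1: the junction for $d=1$.} By nondegeneracy, the rows indexed by $\cX$ separate the points of the finite-dimensional kernel of $T_{X^R,\phi}$. Choose a set $Y$ of rows that forms a basis of its dual. Then $T_{X^R\cup Y,\phi}$ is invertible. The same construction applies with $+$ and $-$ interchanged.

\textbf{Step 2: concatenation.} Arrange slabs of $X_+$ and $X_-$ alternately, with lengths $N_\pm\in M\Z$ such that $N_+y_++N_-y_-=0$. Modify each junction as in Step 1, and call the resulting periodic set $X$. Let $\phi$ have slope $y_\pm$ in the respective slabs. On every interval of layers that is short compared with $N_\pm$, the operator $T_{X,\phi}$ agrees with a translate of one of the two invertible junction operators. By Lemma \ref{local} it is invertible for large $N_\pm$. Since $\phi$ is periodic, hence bounded, $T_{X,0}$ is invertible too. This proves the proposition for $d=1$.

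In that case $\Delta$ has isolated zeros, so there are good weights on both sides of $0$. Theorem \ref{main}(a) follows.

\textbf{Step 3: the junction for $d=2$.} Write $T(\theta)=T_{X^R,\phi}(\theta)$ and $B(\theta)=T(\bar\theta)^*$. The projection $1-B(TB)^{-1}T$ onto $\ker T(\theta)$ is holomorphic near $\T$; let $r$ be its rank. Complex bundles over a circle are trivial. As in Proposition \ref{wannier} we find a periodic frame that is holomorphic near $\T$. It identifies $\ker T_{X^R,\phi}$ with $\ell^2(\Z,\C^r)$.

In this frame, evaluation at a point $x\in\cX$ is a holomorphic row of length $r$. By nondegeneracy and compactness, finitely many points $x_1,\dots,x_p$ with $0\le m_2<M$ give a $p\times r$ matrix that has rank $r$ for all $\theta\in\T$. This matrix has a holomorphic left inverse near $\T$. It is therefore the symbol of a nondegenerate system with $d=1$ and $Q=\{1,\dots,p\}$. By Theorem \ref{main}(a) there is a periodic set $Y$ of points $x_i+\ell Me_2$ such that evaluation on $Y$ maps $\ker T_{X^R,\phi}$ isomorphically onto $\ell^2(Y)$. (If $r=0$, take $Y=\emptyset$.) As $T_{X^R,\phi}$ is surjective, $T_{X^R\cup Y,\phi}$ is invertible. Step 2 now applies unchanged.
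\end{proof}

\section{Proof of the Density of Good Weights}

\begin{prop}\label{dense}
For a system as in Theorem D the good weights are dense among all weights.
\end{prop}

This implies Theorem \ref{main}(b). Since the good weights are open and dense, some horizontal line above the origin contains good weights on both sides of the vertical axis, and so does some line below. Three applications of Proposition \ref{convex} show that $0$ is good.

\subsection{Alignment of the zeros}
Apart from countably many points and countably many lines $\{k_2=\mathrm{const}\}$, the curve $\{\Delta=0\}$ is locally a graph $k_1=g(k_2)$. On such a graph the map $k\mapsto\Im k$ has Jacobian $\Im g'$. By Sard's theorem, almost every weight is a regular value of this map and is not the image of an exceptional point. Move such a weight to $0$. It suffices to find good weights arbitrarily close to $0$.

Now $\Delta$ has finitely many zeros $p_i\in\T^2$, and we may assume that there is at least one. Near $p_i$ the function $\Delta$ is a power of $k_1-g_i(k_2)$ times a zero-free function, and $\tau_i=g_i'(p_{i,2})$ is not real. Set
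\[
v=\min_i|\Im\tau_i|,\qquad L=\max_i|\tau_i|,\qquad b=\frac v{4L}\le\frac14 .
\]
For a transverse period $M$, the symbol of $T_{X_0,0}(\theta)$ has the determinant
\[
\Delta_M(\zeta,\theta)=\prod_{\ell=0}^{M-1}\Delta\Big(\zeta,\frac{\theta+2\pi\ell}M\Big).
\]
The \emph{exponents} of $\theta$ are the numbers $M\Im\zeta$, where $\zeta\in\C/2\pi\Z$ runs through the zeros of $\Delta_M(\cdot,\theta)$, counted with multiplicity. By Jensen's formula,
\[
\rho(s,\theta)=\frac M{2\pi}\int_\T\log|\Delta_M(t+is/M,\theta)|\,dt
\]
is piecewise linear in $s$, and its integer slope increases at each exponent by the multiplicity. Where $s$ is not an exponent of $\theta$, the slope is locally constant in $(s,\theta)$ and $\rho$ is harmonic in $\theta$. Both $\Delta_M$ and $\rho$ are $2\pi$-periodic in $\theta$.

\begin{lem}\label{align}
There is $J$ with the following property. For every $\varepsilon>0$ there are arbitrarily large $M$ such that each $\theta$ with $|\theta|\le7$ has at most $J$ exponents in $[-3v,3v]$, and each of them is within $\varepsilon$ of one of the numbers
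\[
\gamma_{i\ell}(\theta)=\Im\big(\tau_i(\theta+2\pi\ell)\big),\qquad\ell\in\Z .
\]
\end{lem}

\begin{proof}
Such an exponent comes from a zero $(\zeta,k_2)$ of $\Delta$ with $k_2=(\theta+2\pi\ell)/M$ and imaginary part $O(1/M)$. For large $M$ this zero is close to some $p_i$, so $\zeta=g_i(k_2)$. Since $\Im\tau_i\ne0$, we get $k_2-p_{i,2}=O(1/M)$. This bounds the number of exponents and gives
\[
M\Im\zeta=\Im\big(\tau_i(\theta+2\pi\ell-Mp_{i,2})\big)+O(1/M).
\]
By Dirichlet's theorem there are arbitrarily large $M$ for which all $Mp_{i,2}$ are as close to $2\pi\Z$ as we wish.
\end{proof}

Let $\delta$ be the reciprocal of a large integer. It will be fixed in terms of $v,L,J$ alone. Choose $M$ by Lemma \ref{align} with $\varepsilon=v\delta^2/8$, and consider the domains
\begin{align*}
G_0&=\{|\theta|<4\delta^2\},\\
G_\pm&=\{\delta^2/2<\pm\Re\theta<3b/4,\ |\Im\theta|<b\delta^2\},\\
G_\infty&=\{b/4<\Re\theta<2\pi-b/4,\ |\Im\theta|<b^2/2\}.
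\end{align*}
The first three lie in the disc $|\theta|\le b$. In this disc $|\gamma_{i0}|\le L|\theta|\le v/4$, and $|\gamma_{i\ell}|>6v$ for $\ell\ne0$. For all $\theta$ we have $|\gamma_{i\ell}|\ge v\dist(\Re\theta,2\pi\Z)-L|\Im\theta|$. Consequently, for small $\delta$, there are no exponents
\begin{equation}\label{free}
\begin{aligned}
&\text{in }[v/2,2v]\ \text{ for }|\theta|\le b, &\qquad&\text{in }[5L\delta^2,2v]\ \text{ for }\theta\in\overline{G_0},\\
&\text{at }0\ \text{ for }\theta\in\overline{G_\pm}, &&\text{in }[-vb/10,vb/10]\ \text{ for }\theta\in\overline{G_\infty}.
\end{aligned}
\end{equation}
The set $G_+\cup G_\infty\cup(G_-+2\pi)$ is connected. By periodicity, $\partial_s\rho(0,\theta)$ thus has one and the same value $j_0$ on $G_+$, $G_\infty$ and $G_-$. (In the application to $H$, this is the step that fails for a nonzero Chern number.) Let $j_1$ be the value of $\partial_s\rho(v,\theta)$ for $|\theta|\le b$, and put
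\[
F_0(s,\theta)=\rho(s,\theta)-j_0s,\qquad F_1(s,\theta)=\rho(s,\theta)-j_1s .
\]

\subsection{Construction of the set}
Let $\Theta=\{\delta^2,b/2,-b/2\}$. For $\theta\in\Theta$ neither $0$ nor $v$ is an exponent. Apply Lemma \ref{junction} to $X_\pm=X_0$ with the slopes $(y_-,y_+)=(0,v/M)$, and again with $(v/M,0)$. For large $R$ we obtain kernels of dimension
\[
r=2nMR+j_0-j_1\qquad\text{and}\qquad r'=2nMR+j_1-j_0 ,
\]
respectively. These dimensions are the same for the three values of $\theta$.

By the hypothesis of Theorem D, each nonzero element of a kernel gives a function $f_c$ that is nonzero on a dense open set. So there is a point of $[0,1)^2$ at which vanishing lowers the dimension of all three kernels at once. Repeating this, we find sets $Y,Y'\subset[0,1)^2$ of $r$ and $r'$ points such that adding $Y+M\Z e_2$, respectively $Y'+M\Z e_2$, makes the junction operators invertible for all $\theta\in\Theta$.

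Let $N$ and $N'=\delta N$ be large integers. Define $X_N$, with periods $(N+N')e_1$ and $Me_2$, as follows. Delete from $X_0$ the layers in $[-R,R)$ and in $[N'-R,N'+R)$, insert $Y$ and $Y'+N'e_1$, and repeat periodically.

Consider sequences with $c_{m+(N+N')e_1}=e^{i\beta}c_m$ and $c_{m+Me_2}=e^{i\theta}c_m$. Let $\mathbf T(\beta,\theta)$ be the matrix that maps the values of $c$ on the layers $[-N,N')$ to the values of $f_c$ on $Y$, on $Y'+N'e_1$, and on the layers $[-N+R,-R)\cup[R,N'-R)$ of $X_0$, always with $0\le m_2<M$. This matrix is square because $r+r'=4nMR$. Put
\[
\cD(\beta,\theta)=e^{i(j_0-nMR)\beta}\det\mathbf T(\beta,\theta),\qquad t=N/M .
\]
The function $\cD$ is holomorphic and $2\pi$-periodic in both variables.

\begin{lem}\label{det}
Let $\Im\beta=t(s_0+\delta s_1)$, where $s_0,s_1\in[-3v,3v]$ are not exponents of $\theta$. Then
\begin{equation}\label{upper}
\log|\cD(\beta,\theta)|\le t\big(F_0(s_0,\theta)+\delta F_1(s_1,\theta)\big)+O(1)\qquad(N\to\infty),
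\end{equation}
uniformly in $\Re\beta$ and on compact sets of such $(s_0,s_1,\theta)$. For $(s_0,s_1)=(0,v)$ and $\theta\in\Theta$, equality holds up to $O(1)$.
\end{lem}

\begin{proof}
Let $\phi(0)=0$, let $\phi$ have slope $s_0/M$ on $[-N,0]$ and $s_1/M$ on $[0,N']$, and extend the slopes periodically. Multiply the rows of $\mathbf T$ by $e^\phi$ and the columns by $e^{-\phi}$. The result $\mathbf T_\phi$ is the Floquet matrix of $T_{X_N,\phi}(\theta)$ at the real quasi-momentum $\Re\beta$.

The layers of the rows differ from those of the columns only near $-N$, $0$ and $N'$. There are $nMR$ fewer rows near $-N$, where $\phi=-ts_0+O(1)$, and $r'-nMR$ more rows near $N'$, where $\phi=t\delta s_1+O(1)$. Therefore
\begin{equation}\label{gauge}
\log|\det\mathbf T_\phi|=\log|\det\mathbf T|+nMR\,\Im\beta+(j_1-j_0)t\delta s_1+O(1).
\end{equation}
Let $\mathbf C$ be the direct sum of the block circulants with $N$ and $N'$ blocks whose symbols are those of $T_{X_0,\phi}(\theta)$ for the constant slopes $s_0/M$ and $s_1/M$. Its inverse is bounded uniformly in $N$. Comparing Riemann sums with integrals, we get
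\[
\log|\det\mathbf C|=t\big(\rho(s_0,\theta)+\delta\rho(s_1,\theta)\big)+O(1).
\]
Place the $4nMR$ inserted rows of $\mathbf T_\phi$ in the positions of the deleted ones. Every other row of $\mathbf T_\phi-\mathbf C$ has an $\ell^1$-norm that decays exponentially with its distance from the ends of the slabs. Hence $\mathbf T_\phi-\mathbf C$ has trace norm $O(1)$. The inequality $|\det(1+K)|\le e^{\|K\|_1}$ gives $\log|\det\mathbf T_\phi|\le\log|\det\mathbf C|+O(1)$. With \eqref{gauge} this is \eqref{upper}.

In the special case both junction operators are invertible. By Lemma \ref{local}, $\|\mathbf T_\phi^{-1}\|=O(1)$. We may then interchange $\mathbf T_\phi$ and $\mathbf C$ to obtain the reverse inequality.
\end{proof}

\subsection{A dominant Fourier coefficient}
On each of the four domains we use \eqref{upper} with the levels in the following table. By \eqref{free} they are not exponents. The resulting bound $U=F_0+\delta F_1$ does not depend on the level that varies, and it is harmonic in $\theta$.
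\[
\begin{array}{c|c|c|c|c}
&s_0&s_1&U(\theta)&\lambda\\ \hline
G_\pm&0&[v/2,2v]&F_0(0,\theta)+\delta F_1(v,\theta)&\delta v/4\\
G_0&5L\delta^2&[v/2,2v]&F_0(5L\delta^2,\theta)+\delta F_1(v,\theta)&\delta v/4\\
G_\infty&[-vb/10,vb/10]&0&F_0(0,\theta)+\delta F_1(0,\theta)&vb/20
\end{array}
\]
For small $\delta$, the values of $s_0+\delta s_1$ in each row cover $[\delta v-\lambda,\delta v+\lambda]$. Let $\cD_0(\theta)$ be the constant term of the Fourier series of $\cD$ in $\beta$. Cauchy's estimates give, on each domain,
\begin{equation}\label{cauchy}
|\cD_0(\theta)|\le C_1e^{tU(\theta)},\qquad
|\cD(\beta,\theta)-\cD_0(\theta)|\le C_1e^{t(U(\theta)-\lambda)}\quad\text{for }\Im\beta=t\delta v,
\end{equation}
where $C_1$ does not depend on $N$. It remains to bound $\cD_0$ from below along a horizontal line.

The points of $\Theta$ lie in $G_+\cup G_-$. By the equality case of Lemma \ref{det} and by \eqref{cauchy},
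\[
t^{-1}\log|\cD_0(\theta)|=F_0(0,\theta)+\delta F_1(v,\theta)+o(1)\qquad(\theta\in\Theta,\ N\to\infty).
\]
On each domain the function $u=t^{-1}\log(|\cD_0|/C_1)-U$ is subharmonic and nonpositive. For $\theta\in\Theta$ the slopes of $F_0$ and $F_1$ on $[0,v]$ are at most $J$ in modulus. Hence
\begin{align*}
u(\pm b/2)&\ge-o(1)&&\text{on }G_\pm,\\
u(\delta^2)&\ge-5JL\delta^2-o(1)&&\text{on }G_0,\\
u(b/2)&\ge-Jv\delta-o(1)&&\text{on }G_\infty .
\end{align*}
Apply Lemma \ref{cartan} on $G_0$, $G_\pm$ and $G_\infty$ to the respective compact sets
\begin{gather*}
\{|\theta|\le2\delta^2\},\qquad\{\delta^2\le\pm\Re\theta\le b/2,\ |\Im\theta|\le b\delta^2/2\},\\
\{b/2\le\Re\theta\le2\pi-b/2,\ |\Im\theta|\le b^2/4\},
\end{gather*}
each time with exceptional discs of total radius $b\delta^2/10$. On $G_0$ we first rescale by $\delta^2$, so that the geometry does not depend on $\delta$. Outside the discs we obtain
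\[
u\ge-C_2\delta^2-o(1),\qquad u\ge-o(1),\qquad u\ge-C_2\delta\log(1/\delta)-o(1)
\]
on the three kinds of sets, where $C_2$ depends only on $v,L,J$. We now fix $\delta$ so small that $C_2\delta^2<\delta v/8$ and $C_2\delta\log(1/\delta)<vb/40$. For large $N$ we then have $u\ge-\lambda/2$ in all cases.

The four families of discs have total diameter less than $b\delta^2$. So some line $\Im\theta=\nu$ with $|\nu|\le b\delta^2/2$ misses them all. The compact sets cover the part $-b/2\le\Re\theta\le2\pi-b/2$ of this line, which is a full period. There \eqref{cauchy} gives $|\cD-\cD_0|<|\cD_0|$ for $\Im\beta=t\delta v$. Thus $\mathbf T(\beta,\theta)$ is invertible whenever $\Im\beta=t\delta v$ and $\Im\theta=\nu$. This says that
\[
y=\frac1M\Big(\frac{\delta v}{1+\delta},\,\nu\Big)
\]
is a good weight, with the set $X_N$. As $M$ can be arbitrarily large, Proposition \ref{dense} is proved. \qed

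\section{Obstructions at the Critical Density}

We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iv) in Theorem B. The second statement of Corollary C then follows from the density inequalities of \cite{GK}.

\subsection{Stationary sets}
Let $S$ be sampling or interpolating. Then $S$ has a bounded number of points in each cell $m+[0,1)^2$. For sampling sets this is \cite[Lemma 3.7]{FGHKR}. Interpolating sets are separated, by the open mapping theorem and the estimate $\|\nabla f\|_\infty\le C\|f\|_2$ on $\PW$ \cite[Lemma 2.1]{GK}.

Record for each $m\in\Z^2$ the list of points of $S-m$ in $[0,1)^2$. This gives a sequence with values in a finite disjoint union of closed cubes. Let $\mathfrak X$ be the closure of its orbit under the shifts $\sigma_m$, a compact metric space. Each $\xi\in\mathfrak X$ describes a set $S_\xi$, possibly with repetitions, whose points are assigned to cells, and $S_{\sigma_m\xi}=S_\xi-m$.

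For $g\in C_c^\infty(\R)$ the operator $g(H)$ has a smooth kernel with rapid off-diagonal decay. Fix such a $g$ with $g=1$ on $[0,\Omega]$ and put $W_\xi f=(g(H)f)|_{S_\xi}$ for $f\in L^2(\R^2)$. The sampling and the interpolation property of $S_\xi$ are equivalent, respectively, to
\begin{equation}\label{ineq}
\|f\|^2\le C\big(\|W_\xi f\|^2+\|(1-P)f\|^2\big),\qquad\|u\|^2\le C\|PW_\xi^*u\|^2 .
\end{equation}
Since $W_\xi$ and $W_\xi^*$ are strongly continuous in $\xi$, each inequality passes from $S$ to all $S_\xi$. We write $\chi$ for the projection onto the cell $0$, both in $L^2(\R^2)$ and in $\ell^2(S_\xi)$.

\begin{lem}
In Theorem B, (i) implies (ii).
\end{lem}

\begin{proof}
The argument follows \cite{EV}. Average the shifts of $S$ over balls on which the density in (i) is approached. In the limit we obtain an invariant probability measure on $\mathfrak X$ for which the mean number of points per cell is $\cN(\Omega)$. Let $V_\xi$ be the partial isometry in the polar decomposition of $W_\xi P$. By invariance, the Hilbert--Schmidt norms satisfy $\E\|V_\xi\chi\|_2^2=\E\|\chi V_\xi\|_2^2$.

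The left side is at most $\tr(\chi P\chi)=\cN(\Omega)$, with equality if and only if $V_\xi^*V_\xi=P$ almost surely. The right side is at most $\cN(\Omega)$, with equality if and only if $V_\xi V_\xi^*=1$ almost surely. By \eqref{ineq} one equality holds, hence both do. As $W_\xi P$ has closed range, almost every $S_\xi$ is complete interpolating. In particular it has no repetitions.
\end{proof}

From now on $S$ is complete interpolating, and we fix an ergodic invariant probability measure on $\mathfrak X$.

\subsection{The Chern number}
The next lemma is a variant of results in \cite{MMP,LT}.

\begin{lem}\label{zero}
If $\Omega$ lies in a gap, then $\Ch(\Omega)=0$.
\end{lem}

\begin{proof}
We may take $g(H)=P$, whose kernel decays exponentially. Write $W=W_\xi$ and $Z=W^*(WW^*)^{-1}$, so that $WZ=1$ and $ZW=P$. By Jaffard's theorem \cite{Ja}, the entries of $(WW^*)^{-1}$ decay exponentially, uniformly in $\xi$.

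Let $\partial_j$ be the commutator with the $j$th coordinate of the cell index, and let $\cT(B)=\E\tr(\chi B\chi)$. On products of our operators $\cT$ is cyclic, and $\cT\circ\partial_j=0$. In Floquet variables, \eqref{chern} is a constant multiple of $\cT(P[\partial_1P,\partial_2P])$. From $WP=W$, $PZ=Z$ and $W\partial_2Z=-(\partial_2W)Z$ we get
\[
\cT(P\,\partial_1P\,\partial_2P)=\cT\big(\partial_1W\,(1-P)\,\partial_2Z\big)
=-\cT(W\,\partial_1\partial_2Z)+\cT\big((\partial_1W)Z\,(\partial_2W)Z\big).
\]
The right side is symmetric in the two indices.
\end{proof}

\subsection{Energies inside a band}
Let $\cF\subset\C^2/2\pi\Z^2$ be the set of $k$ for which $Hu=\Omega u$ has a nonzero solution with $u(x+m)=e^{ik\cdot m}u(x)$. This Fermi curve is an analytic set \cite{Ku}.

\begin{lem}\label{fermi}
The set $\cF\cap\T^2$ has measure zero. For $\kappa\in\T^2\setminus\{0\}$ the set $\cF\cap(\cF-\kappa)\cap\T^2$ is finite.
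\end{lem}

\begin{proof}
We use the factorization method of \cite{BS,Mo}. The principal symbol of $H$ is real and defines a conformal structure on the torus. In a uniformizing coordinate $z$ the equation becomes $(\partial+p)(\bar\partial+q)u+Vu=0$, where $p,q,V$ are smooth and periodic. Write $u=e^{\zeta_1z+\zeta_2\bar z}u_0$ with $u_0$ periodic. Then $k\mapsto(\zeta_1,\zeta_2)$ is a complex linear isomorphism, and real $k$ correspond to $\zeta_2=-\bar\zeta_1$. Let $\Lambda_j$ be the lattice $\zeta_j(2\pi\Z^2)$. Let $p_0,q_0$ be the means of $p,q$, and solve $\partial g_1=p-p_0$ and $\bar\partial g_2=q-q_0$ with periodic $g_1,g_2$.

Fix $\varepsilon>0$ and suppose that
\begin{equation}\label{away}
\dist(\zeta_1+p_0,\Lambda_1)\ge\varepsilon\qquad\text{and}\qquad\dist(\zeta_2+q_0,\Lambda_2)\ge\varepsilon .
\end{equation}
On periodic functions the inverse of $(\partial+\zeta_1+p)(\bar\partial+\zeta_2+q)$ is then
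\[
e^{-g_2}(\bar\partial+\zeta_2+q_0)^{-1}e^{g_2-g_1}(\partial+\zeta_1+p_0)^{-1}e^{g_1}.
\]
After conjugation by a suitable character of the torus, each of the two resolvents lies in a fixed norm compact set of compact operators. The frequencies of the two characters differ by an amount comparable to $|\Im k|$, when this is large. By the Riemann--Lebesgue lemma the inverse tends to $0$ in norm as $|\Im k|\to\infty$. Hence \eqref{away} fails at all $k\in\cF$ with sufficiently large $|\Im k|$. In particular $\cF$ is a proper analytic set, which gives the first assertion.

For real $\kappa\ne0$ we have $\zeta_j(\kappa)\notin\Lambda_j$. Take $\varepsilon$ small. If $k$ and $k+\kappa$ both lie in $\cF$ and $|\Im k|$ is large, they must violate different inequalities in \eqref{away}. So $(\zeta_1,\zeta_2)$ lies in a union of small, uniformly separated polydiscs. It follows that every connected component of $\cF\cap(\cF-\kappa)$ is compact. Compact analytic subsets of $\C^2/2\pi\Z^2\cong(\C\setminus\{0\})^2$ are finite. Thus $\cF\cap(\cF-\kappa)$ is discrete.
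\end{proof}

\begin{prop}\label{metal}
If $\PW$ has a complete interpolating set, then $\Omega$ is not interior to a band.
\end{prop}

\begin{proof}
We adapt the argument of \cite{OC}. Here $\cF$ stands for $\cF\cap\T^2$.

\textbf{Step 1: stationary fibers.} Let $\mathcal E$ be the spectral measure on $\T^2$ of the shifts on $L^2(\mathfrak X)$. This space is separable, so $\mathcal E$ has the same null sets as some finite measure $\mu$. For $F\in\mathcal H=L^2(\mathfrak X)\otimes L^2([0,1]^2)$ and $k\in\T^2$, consider the random function
\[
f_\xi(x+m)=e^{ik\cdot m}F(\sigma_m\xi)(x),\qquad x\in[0,1)^2 .
\]
For $h\in C_c^\infty(\R)$, the operator $h(H)$ acts on such functions as $\int d\mathcal E(\kappa)\otimes h(H(k+\kappa))$ acts on $F$. Likewise $W_\xi$ induces an operator $\mathbf W_k$ from $\mathcal H$ to the space $\mathcal K$ of square integrable random vectors indexed by the points of $S_\xi$ in cell $0$. It is norm continuous in $k$.

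Choose $h_\pm\in C_c^\infty(\R)$ with $0\le h_-\le\chi_{[0,\Omega]}\le h_+\le1$ on $[0,\infty)$. The two inequalities in \eqref{ineq} remain true if $P$ is replaced by $h_-(H)$ in the first and by $h_+(H)$ in the second. All operators then have rapidly decaying kernels. Apply the inequalities to random functions and sequences of the above form, cut off to a large square. Take expectations, divide by the area, and let the square grow. Finally let $h_\pm\to\chi_{[0,\Omega]}$ away from $\Omega$. If $\mu(\cF-k)=0$, we obtain
\begin{equation}\label{fiber}
\|F\|^2\le C\big(\|\mathbf W_kF\|^2+\|(1-\Pi_k)F\|^2\big),\qquad\|u\|^2\le C\|\Pi_k\mathbf W_k^*u\|^2 ,
\end{equation}
where $\Pi_k=\int d\mathcal E(\kappa)\otimes P(k+\kappa)$. By Fubini's theorem this holds for almost every $k$.

\textbf{Step 2: a point of the Fermi curve.} Suppose that $\min E_j<\Omega<\max E_j$. The open sets $O_\pm=\{\pm(E_j-\Omega)>0\}$ are nonempty and have dense union. The set $\overline{O_+}\cap\overline{O_-}\subseteq\cF$ is uncountable, because the complement of a countable set in $\T^2$ is connected.

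By Lemma \ref{fermi} the sets $\cF-k$ have pairwise finite intersections. So the continuous part of $\mu$ charges only countably many of them. Also, each atom $\kappa\ne0$ of $\mu$ lies in $\cF-k$ for only finitely many $k\in\cF$. We can therefore choose $k_0\in\overline{O_+}\cap\overline{O_-}$ with $\mu\big((\cF-k_0)\setminus\{0\}\big)=0$.

\textbf{Step 3: crossing the curve.} Take $k_l^\pm\to k_0$ in $O_\pm$ such that \eqref{fiber} holds at $k_l^\pm$. Along subsequences, $P(k_l^\pm)$ converges in norm to projections $P^\pm$ with $\operatorname{rank}P^+<j\le\operatorname{rank}P^-$. For $\mu$-almost every $\kappa\ne0$, the function $P(\cdot)$ is continuous at $k_0+\kappa$. By ergodicity, $\mathcal E(\{0\})$ is the projection onto the constants. Hence $\Pi_{k_l^\pm}$ converges strongly to projections with the ranges $\mathcal H'\oplus\ran P^\pm$, where $\mathcal H'$ is the same for both signs.

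The inequalities \eqref{fiber} pass to the limit. So $\mathbf W_{k_0}$ maps both ranges bijectively onto $\mathcal K$. The codimension of $\mathbf W_{k_0}\mathcal H'$ in $\mathcal K$ then equals both $\operatorname{rank}P^+$ and $\operatorname{rank}P^-$, a contradiction.
\end{proof}

Lemma \ref{zero} and Proposition \ref{metal} give (ii)$\Rightarrow$(iv). This completes the proofs of Theorem B and Corollary C.

\section{Outlook}

Theorem B does not cover touching points. At a conical crossing, for example, the projection $P(k)$ is discontinuous at isolated points, and neither of our two arguments applies.

We also do not know whether Theorem D holds for $d\ge3$. Section 5 uses the dimension twice: a generic weight leaves only finitely many zeros to be aligned, and the zeros of a function of one complex variable can be avoided by a line. In higher dimensions the natural conjecture is that a gap admits a complete interpolating set exactly when its Bloch bundle becomes trivial after an enlargement of the period.

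Finally, the periods and Riesz bounds that we obtain are not explicit. For numerical purposes one would like to estimate them in terms of the width of the gap.

\appendix

\section{Two standard estimates}

Consider operators $T=(T_{ll'})$ between orthogonal sums of Hilbert spaces indexed by $\Z$, with $\|T_{ll'}\|\le Ce^{-\alpha|l-l'|}$.

\begin{lem}\label{local}
Given $C,\alpha,K$, there is $r$ with the following property. Suppose that for every interval $I$ of length $r$ the block $(T_{ll'})_{l,l'\in I}$ is also a block of an invertible operator $T'$ of the same class with $\|T'^{-1}\|\le K$. Then $T$ is invertible and $\|T^{-1}\|\le2K$.
\end{lem}

\begin{proof}
Choose real functions $\chi_j$, supported in intervals of length $r/3$, with $\sum_j\chi_j^2=1$ and $\sum_j|\chi_j(l)-\chi_j(l')|^2=O(|l-l'|^2/r^2)$. By Schur's test, $\sum_j\|[T,\chi_j]c\|^2=O(r^{-2})\|c\|^2$. If $I$ is the interval of length $r$ concentric with the support of $\chi_j$, then
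\[
\|T\chi_jc\|\ge\|1_IT'\chi_jc\|\ge(K^{-1}-o(1))\|\chi_jc\|\qquad(r\to\infty).
\]
Summing the squares gives $\|Tc\|\ge(K^{-1}-o(1))\|c\|$. The same argument applies to $T^*$.
\end{proof}

\begin{lem}\label{cartan}
Let $G\subset\C$ be a domain, $\theta_*\in G$, and $K\subset G$ compact. There is $C$ such that for every subharmonic $u\le0$ on $G$ and every $0<\varepsilon<1/2$,
\[
u\ge C\log(1/\varepsilon)\,u(\theta_*)
\]
on $K$, outside a union of discs whose radii sum to at most $\varepsilon$.
\end{lem}

\begin{proof}
Take smooth domains $G'\Subset G''\Subset G$ with $K\cup\{\theta_*\}\subset G'$. By the Riesz representation in $G''$ we have $u=h+u_1$ on $G'$. Here $h\le0$ is harmonic, and $u_1\le0$ is the Green potential of the part of the Riesz measure that lies in $G'$. Evaluation at $\theta_*$ shows that the mass of this part is at most $C|u(\theta_*)|$ and that $h(\theta_*)\ge u(\theta_*)$. Now apply Harnack's inequality to $h$, and Cartan's lemma for logarithmic potentials \cite[Lecture 11]{Le} to $u_1$.
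\end{proof}

\end{document}
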